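# An integral test for Gaussian fluctuations of mean field stable matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give the edges of $K_{n,n}$ i.i.d. costs with an arbitrary continuous distribution function $F$ whose support starts at $0$. We prove that the total cost of the stable matching is asymptotically normal if and only if $\int_0^1 x\,dx/F(x)=\infty$. Otherwise the centred cost converges to an explicit non-Gaussian limit. No density, regularity or moment assumption is needed. We also prove a normal approximation bound with a constant independent of $F$ and $n$, and we determine the effect of resampling a fraction of the costs. This proves a conjecture of Ahlberg, Deijfen and Lo and disproves a conjecture of Ahlberg, Deijfen and Sfragara.

## 1. Introduction

Give the edges of $K_{n,n}$ independent non-negative costs, each distributed as a variable $\omega$ with continuous distribution function $F$. The almost surely unique stable matching is obtained by repeatedly selecting the cheapest edge whose endpoints are both unmatched. Let $C_n$ be its total cost. Shifting the costs changes $C_n$ by a constant, so we assume throughout, without loss of generality, that $F(x)>0$ for all $x>0$.

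### 1.1 Previous results

For exponential costs, Ahlberg, Deijfen and Sfragara [1] proved that $C_n-\log n$ has a Gumbel limit. To my knowledge, the best results for other distributions are those of Ahlberg, Deijfen and Lo [2, Theorems 1.2–1.5]. They assume a density asymptotic to $dx^{d-1}$ at $0$ and prove the following.

* If $d>1$ and $\mathbb E\omega^r<\infty$ for some $r>2d/(d-1)$, then $C_n$ obeys a law of large numbers.
* If $d>2$, $F(x)=x^d+O(x^{d+\zeta})$ for some $\zeta>d/2$, and $\mathbb E\omega^r<\infty$ for some $r>4d/(d-2)$, then $C_n$ is asymptotically normal. Its variance is asymptotic to $\gamma(d)n^{1-2/d}$, where $\gamma(d)$ is given by an integral.
* For Weibull costs with $d=2$, $C_n$ is asymptotically normal with variance asymptotic to $\frac19\log n$.
* For Weibull costs with $1<d<2$, $C_n-\mathbb EC_n$ has a non-Gaussian limit.

The open problems in [2, §1.4] include weakening these hypotheses, treating other distributions for $1<d\le2$, and treating $d<1$. Mordant's recent central limit theorem [7] concerns a different quantity, the cost of the minimum matching.

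Let $C_n^\varepsilon$ be the total cost after each edge cost is independently resampled with probability $\varepsilon$. For exponential costs, [1, Theorem 1.6] shows that $\operatorname{Corr}(C_n,C_n^\varepsilon)\to0$ when $\varepsilon\log n\to\infty$, and [1, §1.5] conjectures that $1/\log n$ is the threshold. In [2, §1.4], stability under resampling is conjectured for $d>2$, sensitivity is suggested for $1<d<2$, and $d=2$ is left open.

### 1.2 New results

Put
$$\Lambda=-\log(1-F),\qquad g(t)=\sup\{x\ge0:\Lambda(x)\le t\}.$$
The function $g$ is strictly increasing and right-continuous, with $g(0)=0$. It maps an $\mathrm{Exp}(1)$ variable to a variable with law $F$. Let $\mu=dg$ be its Stieltjes measure. Suppressing some dependence on $n$, define
$$m(t)=\frac n{1+nt},\qquad h(s)=\frac1{m(s)^2}\int_{[s,1]}m^2\,d\mu,$$
$$b_n=\int_{(0,1]}m\,d\mu,\qquad \sigma_n^2=\int_0^1h(s)^2m(s)^2\,ds .$$
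Let $E_1,E_2,\dots$ be i.i.d. $\mathrm{Exp}(1)$ and let $T_r^\infty=\sum_{i\ge r}E_i/i^2$. Let $G$ be standard normal.

**Theorem 1 (integral test).** Let $\mathcal I(F)=\int_0^1x\,dx/F(x)$.

**(a)** If $\mathcal I(F)=\infty$, then $\sigma_n\to\infty$ and $(C_n-b_n)/\sigma_n\Rightarrow G$.

**(b)** If $\mathcal I(F)<\infty$, then $C_n-b_n\Rightarrow\xi$, where $\xi$ is the limit in probability, as $\delta\downarrow0$, of
$$\xi_\delta=\sum_{r\ge1}\big(g(T_r^\infty)-g(\delta)\big)_+-\int_{(\delta,1]}\frac{\mu(dt)}t .$$
The law of $\xi$ has no atoms, and $x^{-2}\log\mathbb P(\xi<-x)\to-\infty$ as $x\to\infty$. Hence no affine normalisation of $C_n$ converges to $G$, even along a subsequence. For $p\ge1$, $\mathbb E|\xi|^p<\infty$ if and only if $\mathbb E\omega^p<\infty$. If $\mathbb E\omega^2<\infty$, the mean and variance of $C_n-b_n$ converge to those of $\xi$.

**(c)** If $\int_0^1dx/F(x)=\infty$, then $C_n/b_n\to1$ in probability. Otherwise $C_n\Rightarrow\sum_rg(T_r^\infty)$, which is almost surely finite.

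Write $d_W(X,Y)=\sup|\mathbb E\varphi(X)-\mathbb E\varphi(Y)|$, where the supremum is over 1-Lipschitz $\varphi$.

**Theorem 2 (uniform normal approximation).** There is an absolute constant $K$ with the following property, for every $F$ and $n$. If $\mathbb E\omega<\infty$, then
$$|\mathbb EC_n-b_n|+d_W(C_n-b_n,\sigma_nG)\le K\,\mathbb E\omega .$$
If $\mathbb E\omega^2<\infty$, then $|\sqrt{\operatorname{Var}C_n}-\sigma_n|\le K\sqrt{\mathbb E\omega^2}$ and
$$d_W\Big(\frac{C_n-\mathbb EC_n}{\sqrt{\operatorname{Var}C_n}},\,G\Big)\le K\sqrt{\frac{\mathbb E\omega^2}{\operatorname{Var}C_n}} .$$
The moment assumptions are necessary, since $\mathbb E\omega^p=\infty$ implies $\mathbb EC_n^p=\infty$.

**Corollary 3.** Suppose $F$ is regularly varying at $0$ with index $d>0$.

**(a)** If $d>2$, then Theorem 1(a) applies and $\sigma_n^2\sim\gamma(d)\,n\,g(1/n)^2$, where
$$\gamma(d)=\frac13\left[\frac{d-1}{d+1}\cdot\frac{2\pi/d}{\sin(2\pi/d)}-\Big(\frac{d-1}{d}\cdot\frac{\pi/d}{\sin(\pi/d)}\Big)^2\right].$$

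**(b)** If $d=2$ and $\mathcal I(F)=\infty$, then $\sigma_n^2\sim\frac19\int_{1/n}^1g(t)^2t^{-2}\,dt$.

**(c)** If $d<2$, then Theorem 1(b) applies. If $d<1$, then $C_n$ converges in law without centring.

**(d)** If $d>1$, then $C_n/(n\,g(1/n))\to(\pi/d)/\sin(\pi/d)$ in probability.

Thus the central limit theorems and variance asymptotics of [2] hold for all $d\ge2$ assuming only $F(x)\sim x^d$ and $\mathbb E\omega^2<\infty$. The test also resolves the boundary. If $F(x)\sim x^2\log^\kappa(1/x)$, the fluctuations are Gaussian exactly when $\kappa\le1$, and $\sigma_n^2\sim\frac29\log\log n$ at $\kappa=1$.

For resampling, define a probability measure on $(0,1]$ by $\nu_n(ds)=\sigma_n^{-2}h(s)^2m(s)^2\,ds$, and put
$$r_n(\varepsilon)=\int\frac{1-\varepsilon}{(1+\varepsilon ns)^2}\,\nu_n(ds).$$

**Theorem 4 (resampling).** Let $\varepsilon_n\in[0,1]$.

**(a)** Suppose $\mathcal I(F)=\infty$. If $r_n(\varepsilon_n)\to r$, then $\sigma_n^{-1}(C_n-b_n,\,C_n^{\varepsilon_n}-b_n)$ converges in law to a centred Gaussian pair with unit variances and correlation $r$. If $\mathbb E\omega^2<\infty$, then
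$$\sup_{\varepsilon\in[0,1]}|\operatorname{Corr}(C_n,C_n^\varepsilon)-r_n(\varepsilon)|\to0 .$$

**(b)** Suppose $\mathcal I(F)<\infty$. Then $(C_n-b_n,\,C_n^{\varepsilon_n}-b_n)$ converges in law to two independent copies of $\xi$ if and only if $n\varepsilon_n\to\infty$. If $\mathbb E\omega^2<\infty$, the correlation tends to $0$ when $n\varepsilon_n\to\infty$ and to $1$ when $n\varepsilon_n\to0$.

Part (b) covers all $d<2$, including exponential costs. The threshold is therefore $1/n$, and the conjecture of [1] is false. The next result proves the conjecture of [2] and settles the critical case.

**Corollary 5.** Suppose $\mathbb E\omega^2<\infty$.

**(a)** If $F$ is regularly varying at $0$ with index $d>2$, then for fixed $\varepsilon$ the correlation $\operatorname{Corr}(C_n,C_n^\varepsilon)$ converges to the function $\rho_d(\varepsilon)$ in (19). Moreover $1-\rho_d(\varepsilon)\asymp\varepsilon^{1-2/d}$ as $\varepsilon\downarrow0$.

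**(b)** If $F(x)\sim cx^2$ with $c>0$, and $\varepsilon_n=n^{-\beta+o(1)}$ with $\beta\ge0$, then $\operatorname{Corr}(C_n,C_n^{\varepsilon_n})\to\min(\beta,1)$.

### 1.3 Method and tools

The proofs in [2] compare $F$ with a Weibull law. We instead write $C_n$ as a linear functional of a death chain whose law does not depend on $F$.

The exponential representation (1) below is from [1]. Its coupling across $n$ is from [2], where it is credited to a referee. Our linearisation follows the martingale approach to coalescent block counts; see Limic and Talarczyk [5]. Section 3 follows the Malliavin–Stein scheme of [8], with a coupling specific to our chain.

Besides standard calculus for counting processes and basic regular variation [3], we use two results.

* **Stein's equation** [4, Lemma 2.4]. For 1-Lipschitz $\varphi$, the equation $f'(x)-xf(x)=\varphi(x)-\mathbb E\varphi(G)$ has a solution with $\|f\|_\infty,\|f'\|_\infty,\|f''\|_\infty\le2$.
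* **The martingale central limit theorem** [6, Chapter 5, §5]. Let $Y_n$ be square-integrable martingales on $[0,1]$, starting at $0$, with jumps bounded by constants tending to $0$. If the predictable variation $\langle Y_n\rangle(1)$ tends in probability to a constant $v$, then $Y_n(1)\Rightarrow\sqrt v\,G$.

We write $x\lesssim y$ if $x\le Ky$ for an absolute constant $K$, and $\|\cdot\|_p$ for the $L^p$ norm.

## 2. The death chain

Realise the costs as $g(\tau_e)$, with i.i.d. $\mathrm{Exp}(1)$ clocks $\tau_e$. Edge $e$ is matched at time $\tau_e$ if both its endpoints are still free. Let $N(t)$ be the number of free vertices on one side at time $t$. By memorylessness, $N$ starts at $n$ and jumps from $k$ to $k-1$ at rate $k^2$. We may therefore write
$$N(t)=\#\{r\le n:T_r>t\},\qquad T_r=T_r^n=\sum_{i=r}^nE_i/i^2. \tag{1}$$
Almost surely no $T_r$ is an atom of $\mu$. So for each $\delta\ge0$, almost surely,
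$$\sum_r\big(g(T_r)-g(\delta)\big)_+=\int_{(\delta,\infty)}N\,d\mu. \tag{2}$$
For $\delta=0$ this is $C_n$. As $n\to\infty$, $N(t)$ increases to $\#\{r:T_r^\infty>t\}$, which is finite for $t>0$, and (2) also holds for $n=\infty$.

Put $X=N-m$ and $a=g(1)$. Then
$$C_n-b_n=W+L_n,\qquad W=\int_{(0,1]}X\,d\mu,\qquad L_n=\int_{(1,\infty)}N\,d\mu. \tag{3}$$
Since $\mathbb P(\omega\ge a)=e^{-1}$, we have $0<a\le e\,\mathbb E\omega$. We will repeatedly use that $m$ is decreasing and that, for $0<t\le1$ and $c\ge0$,
$$\tfrac12\le m(t)\le1/t,\qquad \int_0^tm(s)^{-c}\,ds\le m(t)^{-c-1}.$$

**Lemma 6.** The variables $L_n$ increase to an almost surely finite limit $L_\infty$. For $p\ge1$ we have $\|L_\infty\|_p\le K_p\|\omega\|_p$, where $K_p$ depends only on $p$.

*Proof.* The sum $L_\infty=\sum_r(g(T_r^\infty)-a)_+$ has finitely many nonzero terms. For $r\ge2$,
$$\log\mathbb Ee^{rT_r^\infty}\le2r\sum_{i\ge r}i^{-2}\le4,$$
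so $\mathbb P(T_r^\infty>t)\le e^{4-rt}$. This also holds for $r=1$, because $\mathbb P(E_1+T_2^\infty>t)\le e^{-t}\mathbb Ee^{T_2^\infty}$.

Thus $\mathbb P(T_r^\infty>t)\le e^{5-r}\mathbb P(E_1>t)$ for $t\ge1$. The function $(g-a)_+^p$ is nondecreasing and vanishes on $[0,1]$, so $\mathbb E(g(T_r^\infty)-a)_+^p\le e^{5-r}\mathbb E\omega^p$. Minkowski's inequality finishes the proof. ∎

**Lemma 7.** For $t\le1$ and $p\ge1$, $\|X(t)\|_p\lesssim\sqrt{p\,m(t)}$. In particular,
$$\|N(t)\|_4\lesssim m(t),\qquad \mathbb E|N(t)^2-m(t)^2|\lesssim m(t)^{3/2}. \tag{4}$$

*Proof.* For $|\lambda|\le k^2/2$,
$$\log\mathbb Ee^{\lambda(T_k-\mathbb ET_k)}\le\lambda^2\sum_{i\ge k}i^{-4}\le2\lambda^2k^{-3}.$$
Chernoff's bound gives, for either sign,
$$\mathbb P\big(\pm(T_k-\mathbb ET_k)\ge u\big)\le\exp\big(-\min\{k^3u^2/8,\ k^2u/4\}\big). \tag{5}$$
Write $m=m(t)$, so that $t=1/m-1/n$. Note that $1/k-1/n\le\mathbb ET_k\le1/(k-1)-1/n$. Let $y\ge2$.

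For the upper tail take $k=\lceil m+y\rceil$, which we may assume is at most $n$. Then $\{X(t)\ge y\}=\{T_k>t\}$ and $t-\mathbb ET_k\ge y/(2mk)$.

For the lower tail assume $y\le m/2$ and take $k=\lfloor m-y\rfloor+1$. Then $\{X(t)\le-y\}=\{T_k\le t\}$ and $\mathbb ET_k-t\ge y/(2mk)$.

In both cases $k\ge\max(m/2,y)$, so (5) bounds the probability by $e^{-y^2/(64m)}$. Applying this with $y/2$, and using $X(t)\ge-m$, we get
$$\mathbb P(|X(t)|\ge y)\le2e^{-y^2/(256m)}\qquad(y\ge4).$$
Since $m\ge1/2$, the moment bounds follow by integration. ∎

Let $M(t)=n-N(t)-\int_0^tN^2\,ds$. This is a martingale with $\langle M\rangle(t)=\int_0^tN^2\,ds$. For $0<\delta\le1$ put
$$h_\delta(s)=m(s)^{-2}\int_{[s,\delta]}m^2\,d\mu,\qquad Z_\delta=\int_0^\delta h_\delta\,dM,\qquad W_\delta=\int_{(0,\delta]}X\,d\mu .$$
Note that $0\le h_\delta\le g(\delta)$. We drop the subscript when $\delta=1$.

**Lemma 8.** We have $W_\delta=-Z_\delta-Q_\delta$, where $\|Q_\delta\|_p\lesssim p\,g(\delta)$ for all $p\ge1$. Also $|\mathbb EX(t)|\lesssim1$ for $t\le1$.

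*Proof.* Since $m'=-m^2$, we have $dX=-2mX\,dt-X^2\,dt-dM$, with $X(0)=0$. The integrating factor $m^{-2}$ gives
$$X(t)=-m(t)^2\int_0^tm^{-2}\,dM-R(t),\qquad R(t)=m(t)^2\int_0^t\frac{X^2}{m^2}\,ds .$$
By Lemma 7, $\|R(t)\|_p\lesssim p\,m(t)^2\int_0^tm^{-1}\,ds\le p$. Taking expectations gives the second claim. Integrating against $\mu$ and applying Fubini's theorem pathwise gives the first, with $Q_\delta=\int_{(0,\delta]}R\,d\mu$. ∎

## 3. Normal approximation

**Proposition 9.** For every $F$ and $n$, $d_W(W,\sigma_nG)\lesssim a$.

*Proof.* Let $f$ be bounded, with bounded Lipschitz derivative.

*Step 1: integration by parts.* Let $(\mathcal F_s)$ be the filtration of $N$, and let $N^{(k)}$ denote a death chain started from $k$. Define the predictable processes
$$\Phi(s,k)=\mathbb Ef\Big(y+\int_{[s,1]}N^{(k)}(t-s)\,\mu(dt)\Big)\Big|_{\,y=\int_{(0,s)}N\,d\mu-b_n}.$$
The Markov property gives $\mathbb E[f(W)\mid\mathcal F_s]=\Phi(s,N(s))$. The strong Markov property gives $\mathbb E[f(W)\mid\mathcal F_{T_k}]=\Phi(T_k,k-1)$ on $\{T_k\le1\}$. Since
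$$Z=\sum_{k:T_k\le1}h(T_k)-\int_0^1hN^2\,ds,$$
the compensation formula yields
$$\mathbb E[Zf(W)]=\int_0^1h(s)\,\mathbb E\Big[N(s)^2\big(\Phi(s,N(s)-1)-\Phi(s,N(s))\big)\Big]ds. \tag{6}$$
The integrand is read as $0$ when $N(s)=0$.

*Step 2: the effect of one extra death.* Fix $s$ and suppose $N(s)\ge1$. Start a process $\hat N$ at time $s$ from $N(s)-1$. While $\hat N=N-1$, each time $N$ jumps from $j$ to $j-1$, let $\hat N$ jump too with probability $(j-1)^2/j^2$, using an independent coin. If it does not jump, the two processes meet, and afterwards they move together.

The process $\hat N$ leaves state $i$ at rate $i^2$, both before and after meeting. So it is a copy of the death chain. For $t\ge s$,
$$\mathbb P\big(\hat N(t)\ne N(t)\mid N\big)=\prod_{j=N(t)+1}^{N(s)}\frac{(j-1)^2}{j^2}=\frac{N(t)^2}{N(s)^2}.$$
Hence $\Delta_s=\int_{[s,1]}(N-\hat N)\,d\mu$ satisfies
$$0\le\Delta_s\le a,\qquad N(s)^2\,\mathbb E[\Delta_s\mid N]=\int_{[s,1]}N^2\,d\mu .$$
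In (6) we may replace the difference of the $\Phi$'s by $f(W-\Delta_s)-f(W)$. Taylor's formula and $\Delta_s^2\le a\Delta_s$ then give
$$\big|\mathbb E[Zf(W)]+\mathbb E[\Gamma f'(W)]\big|\le\frac a2\|f''\|_\infty\,\mathbb E\Gamma,\qquad \Gamma=\int_0^1h(s)\int_{[s,1]}N^2\,d\mu\,ds. \tag{7}$$

*Step 3: concentration of $\Gamma$.* Replacing $N$ by $m$ in $\Gamma$ gives exactly $\sigma_n^2$. So (4) gives $\mathbb E\Gamma\lesssim\sigma_n^2$. By Cauchy–Schwarz,
$$\int_0^th\,ds\le\sigma_n\Big(\int_0^tm^{-2}\,ds\Big)^{1/2}\le\sigma_nm(t)^{-3/2}.$$
Using (4) again,
$$\mathbb E|\Gamma-\sigma_n^2|\lesssim\int_{(0,1]}m(t)^{3/2}\int_0^th(s)\,ds\,\mu(dt)\le a\sigma_n .$$
Combining these bounds with (7) and Lemma 8,
$$\big|\mathbb E[Wf(W)-\sigma_n^2f'(W)]\big|\lesssim a\big(\|f\|_\infty+\sigma_n\|f'\|_\infty+\sigma_n^2\|f''\|_\infty\big).$$
Take $f(x)=f_0(x/\sigma_n)$, where $f_0$ solves Stein's equation for $\varphi$. This gives $\sigma_n|\mathbb E\varphi(W/\sigma_n)-\mathbb E\varphi(G)|\lesssim a$, which is the claim. ∎

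**Proof of Theorem 2.** The first bound follows from (3), Lemma 6 and Proposition 9, since $a\lesssim\mathbb E\omega$ and $d_W$ dominates the difference of means.

For $t\le1$, Lemmas 7 and 8 give $|\mathbb EN^2-m^2|=|2m\,\mathbb EX+\mathbb EX^2|\lesssim m$. Since $\mathbb EZ^2=\int_0^1h^2\,\mathbb EN^2\,ds$,
$$|\mathbb EZ^2-\sigma_n^2|\lesssim\int_0^1h^2m\,ds\le a\int_0^1hm\,ds\le a\sigma_n .$$
Together with Lemmas 6 and 8, this gives
$$\big|\|Z\|_2-\sigma_n\big|\lesssim a,\qquad \|C_n-\mathbb EC_n+Z\|_2\lesssim\|\omega\|_2. \tag{8}$$
This proves the bound on the standard deviation. The normalised bound follows by scaling, since $d_W(uG,vG)\le|u-v|$. Finally, $C_n\ge g(T_1)\ge g(E_1)$ shows that the moment assumptions are necessary. ∎

## 4. Proof of Theorem 1

On $(0,\delta]$, the measure $\mu$ is the image under $\Lambda$ of Lebesgue measure on $(0,g(\delta)]$. Therefore
$$I(\delta):=\iint_{(0,\delta]^2}\frac{\mu(ds)\mu(dt)}{s\vee t}=2\int_0^{g(\delta)}\frac{x\,dx}{\Lambda(x)} .$$
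Since $\Lambda\sim F$ at $0$, we have $I(1)<\infty$ if and only if $\mathcal I(F)<\infty$. In that case $I(\delta)\to0$ as $\delta\downarrow0$.

By Fubini's theorem,
$$\int_0^\delta h_\delta^2m^2\,ds=\iint_{(0,\delta]^2}\kappa_n(s,t)\,\mu(ds)\mu(dt),\qquad \kappa_n(s,t)=m(s)^2m(t)^2\int_0^{s\wedge t}m(u)^{-2}\,du .$$
For $s\le t$ we have $\kappa_n(s,t)\le s\,m(t)^2\le m(t)\le1/t$, and $\kappa_n(s,t)\to s/(3t^2)$. These bounds and the definition of $I$ give
$$\int_0^\delta h_\delta^2m^2\,ds\le I(\delta),\qquad g(\delta)^2\le\delta I(\delta),\qquad \sigma_n^2\le ab_n. \tag{9}$$

**Part (a).** Let $\mu_j=\mu(2^{-j-1},2^{-j}]$ for $j\ge0$. Fatou's lemma gives $\liminf\sigma_n^2\ge\frac16\sum_j2^j\mu_j^2$. On the other hand,
$$I(1)\le2\sum_{i,j}2^{-|i-j|/2}\,(2^{i/2}\mu_i)(2^{j/2}\mu_j)\lesssim\sum_j2^j\mu_j^2 .$$
So $\mathcal I(F)=\infty$ forces $\sigma_n\to\infty$. Then $W/\sigma_n\Rightarrow G$ by Proposition 9, and $L_n/\sigma_n\to0$ almost surely by Lemma 6. Now use (3).

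**Part (b): convergence.** Write
$$C_n-b_n=\xi_{n,\delta}+W_\delta,\qquad \xi_{n,\delta}=\int_{(\delta,\infty)}N\,d\mu-\int_{(\delta,1]}m\,d\mu .$$
By Lemma 8, (4) and (9),
$$\sup_n\|W_\delta\|_2\lesssim\sqrt{I(\delta)}\longrightarrow0\qquad(\delta\downarrow0). \tag{10}$$
For fixed $\delta$, monotone convergence gives $\xi_{n,\delta}\to\xi_\delta$ almost surely in the coupling (1). So $C_n-b_n$ is Cauchy in probability. By Fatou's lemma, its limit $\xi$ satisfies $\|\xi-\xi_\delta\|_2\lesssim\sqrt{I(\delta)}$.

If $\mathbb E\omega^2<\infty$, the increasing sequence $\int_{(\delta,\infty)}N\,d\mu$ is bounded in $L^2$ by Lemmas 6 and 7, so it converges in $L^2$. By (10), $C_n-b_n\to\xi$ in $L^2$.

**Part (b): atoms and moments.** Separating the term $r=1$ gives
$$\xi=g(E_1+T_2^\infty)+\xi',$$
where $\xi'$ depends only on $(E_i)_{i\ge2}$. As $g$ is strictly increasing, $\xi$ has no atoms.

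We have $\xi\ge g(E_1)+\xi'$ with independent summands, so $\mathbb E|\xi|^p<\infty$ implies $\mathbb E\omega^p<\infty$. Conversely, for $p\ge2$, the Burkholder–Rosenthal inequality gives
$$\|Z\|_p\le K_p\Big(\Big\|\int_0^1h^2N^2\,ds\Big\|_{p/2}^{1/2}+a\Big).$$
By Lemmas 7 and 8 and (9), $W$ is therefore bounded in every $L^p$, uniformly in $n$. Lemma 6 and Fatou's lemma now show that $\mathbb E\omega^p<\infty$ implies $\mathbb E|\xi|^p<\infty$, for every $p\ge1$.

**Part (b): the lower tail.** Let $n\ge p\ge1$, and set $\delta=1/p$ and $\eta=I(\delta)$. On $[0,\delta]$ we have $m\ge p/2$, so $\|N(s)\|_{2p}\lesssim m(s)$ by Lemma 7. Put $\Sigma=\int_0^\delta h_\delta^2N^2\,ds$. By (9) and Lemma 8,
$$\|\Sigma\|_p\lesssim\eta,\qquad h_\delta\le g(\delta)\le\sqrt{\eta/p},\qquad \|Q_\delta\|_p\lesssim\sqrt{p\eta}.$$
Take $\lambda=\sqrt{p/\eta}$, so that $0\le\lambda h_\delta\le1$. The exponential supermartingale of the counting process gives
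$$\mathbb Ee^{\lambda Z_\delta-\lambda^2\Sigma}\le\mathbb E\exp\Big(\lambda Z_\delta-\int_0^\delta(e^{\lambda h_\delta}-1-\lambda h_\delta)N^2\,ds\Big)\le1 .$$
Apply Markov's inequality three times. Outside an event of probability at most $3e^{-p}$,
$$\Sigma\lesssim\eta,\qquad Q_\delta\lesssim\sqrt{p\eta},\qquad Z_\delta\le p/\lambda+\lambda\Sigma\lesssim\sqrt{p\eta}.$$
Also $g(t)=o(\sqrt t)$ as $t\downarrow0$, by (9). So, deterministically,
$$-\xi_{n,\delta}\le\int_{(\delta,1]}\frac{\mu(dt)}t\le a+\int_{1/p}^1\frac{g(t)}{t^2}\,dt=o(\sqrt p)\qquad(p\to\infty).$$
Since $\eta\to0$ as $p\to\infty$, there are numbers $x_p=o(\sqrt p)$ such that $\mathbb P(C_n-b_n<-x_p)\le3e^{-p}$ for all $n\ge p$. The same bound then holds for $\xi$.

For any fixed $c>0$, taking $p=cx^2$ gives $\mathbb P(\xi<-x)\le3e^{-cx^2}$ for all large $x$. Thus $\xi$ is nondegenerate and not Gaussian. The convergence of types theorem excludes a standard normal limit under any affine normalisation.

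**Part (c).** We have $b_n\uparrow\int_0^adx/\Lambda(x)$. By Lemma 8, (4) and (9), $\|W\|_2\lesssim\sqrt{ab_n}+a$. If $b_n\to\infty$, then (3) and Lemma 6 give $C_n/b_n\to1$ in probability. Otherwise $(C_n)$ is tight. In the coupling (1) it increases to $\sum_rg(T_r^\infty)$, which must then be finite. ∎

## 5. Proof of Corollary 3

Regular variation gives $\mathcal I(F)=\infty$ for $d>2$ and $\mathcal I(F)<\infty$ for $d<2$. Likewise, $\int_0^1dx/F(x)$ diverges for $d>1$ and converges for $d<1$. This proves (c), and it remains to find the asymptotics of $b_n$ and $\sigma_n$.

The inverse $g$ is regularly varying with index $\alpha=1/d$. Put $g_n(v)=g(\min(v,n)/n)/g(1/n)$. Then $g_n(v)\to v^\alpha$. For each $\alpha'>\alpha$, Potter's bound [3, Theorem 1.5.6] gives $g_n(v)=O((1+v)^{\alpha'})$ uniformly in $n$ and $v$. For $d>1$, dominated convergence gives
$$\frac{b_n}{n\,g(1/n)}=\int_0^\infty\frac{g_n(v)}{(1+v)^2}\,dv\longrightarrow\frac{\pi\alpha}{\sin\pi\alpha},$$
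which proves (d).

Now let $d\ge2$. The substitution $u=ns$ gives
$$h(s)^2m(s)^2\,ds=n\,g(1/n)^2\,w_n(u)\,du,\qquad w_n(u)=(1+u)^2\Big(\int_{[u,\infty)}\frac{dg_n(v)}{(1+v)^2}\Big)^2. \tag{11}$$
The inner integral equals $2\int_u^\infty(g_n(v)-g_n(u-))(1+v)^{-3}\,dv$. So for $\alpha<\alpha'<1$,
$$w_n(u)=O\big((1+u)^{2\alpha'-2}\big),\qquad w_n(u)\to w(u):=(1+u)^2\Big(\int_u^\infty\frac{\alpha v^{\alpha-1}}{(1+v)^2}\,dv\Big)^2. \tag{12}$$

**The case $d>2$.** Choose $\alpha'<1/2$. Dominated convergence gives $\sigma_n^2\sim n\,g(1/n)^2\int_0^\infty w$. With $\mathrm B$ the beta function, Fubini's theorem gives
$$\begin{aligned}3\int_0^\infty w&=\iint\frac{(1+u\wedge v)^3-1}{(1+u)^2(1+v)^2}\,d(u^\alpha)\,d(v^\alpha)\\&=2\alpha\,\mathrm B(2\alpha,2-2\alpha)+\frac{2\alpha^2}{1+\alpha}\,\mathrm B(1+2\alpha,1-2\alpha)-\alpha^2\,\mathrm B(\alpha,2-\alpha)^2 .\end{aligned}$$
By Euler's reflection formula this equals $3\gamma(d)$, which proves (a).

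**The case $d=2$.** Put $\ell(x)=\int_x^1g(t)^2t^{-2}\,dt$. Fubini's theorem gives $I(1)=a^2+\ell(0)$, so $\ell(0)=\infty$. By Karamata's theorem [3, §1.5.6], as $s\downarrow0$ the function $\ell$ is slowly varying, $g(s)^2/s=o(\ell(s))$, and
$$H(s):=\int_{[s,1]}\frac{\mu(dt)}{t^2}=a-\frac{g(s-)}{s^2}+2\int_s^1\frac{g(t)}{t^3}\,dt\sim\frac{g(s)}{3s^2}.$$
Fix $u_0>1$. By (11) and (12), the interval $(0,u_0/n]$ contributes $O(n\,g(1/n)^2)=o(\ell(1/n))$ to $\sigma_n^2$. For $u_0/n\le s<1$,
$$(1+1/u_0)^{-4}\le\frac{h(s)^2m(s)^2}{s^2H(s)^2}\le(1+1/u_0)^2. \tag{13}$$
Moreover $\int_{u_0/n}^1s^2H(s)^2\,ds\sim\ell(1/n)/9$. Letting $n\to\infty$ and then $u_0\to\infty$ proves (b). ∎

## 6. Resampling

### 6.1 The joint dynamics

Run the algorithm simultaneously for the original and the resampled clocks. Primes refer to the second run, and $\mathcal F_t$ now records all rings of both families up to time $t$.

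Given $\mathcal F_t$, different edges are independent, and each clock that has not rung has an $\mathrm{Exp}(1)$ residual time. If neither clock of an edge has rung, the two are equal with probability
$$\theta(t)=\frac{1-\varepsilon}{1-\varepsilon+\varepsilon e^{-t}},$$
and are otherwise independent. Note that $\varepsilon(1-t)\le1-\theta(t)\le\varepsilon$.

Call a vertex *shared* if it is free in both runs. Let $A(t)$ and $B(t)$ count the shared vertices on the left and on the right. The transitions are as follows.

| Edge being matched | Rate | Counts that drop by one |
|---|---|---|
| both ends shared, matched in both runs | $\theta AB$ | $A,B,N,N'$ |
| both ends shared, matched in one run | $2(1-\theta)AB$ | $A,B$ and one of $N,N'$ |
| only the left end shared | $A(N+N'-2B)$ | $A$ and one of $N,N'$ |
| only the right end shared | $B(N+N'-2A)$ | $B$ and one of $N,N'$ |
| neither end shared | $(N-A)(N-B)+(N'-A)(N'-B)$ | one of $N,N'$ |

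In particular, $M$ and $M'$ are martingales in the joint filtration, and $\langle M,M'\rangle(t)=\int_0^t\theta AB\,ds$.

With the convention $0/0=0$, we also have:
$$t\mapsto\mathbb E[A(t)/N(t)]\ \text{ is nonincreasing.} \tag{14}$$
To see this, let $s<t$ and condition on $\mathcal F_s$ and $N(t)$. By symmetry, the left vertices free in the first run at time $t$ form a uniform $N(t)$-subset of those free at time $s$. A vertex shared at time $t$ lies in this subset and was shared at time $s$. So the conditional mean of $A(t)$ is at most $N(t)A(s)/N(s)$.

**Proposition 10.** Let $q(t)=1/(1+\varepsilon nt)$. For all $n$, $\varepsilon$ and $t\le1$,
$$\mathbb E\Big|\frac{A(t)}{m(t)}-q(t)\Big|\lesssim m(t)^{-1/4}.$$
The same holds for $B$.

*Proof.* Put
$$U=N-N',\qquad V=A-B,\qquad D=\tfrac12(N+N'-A-B).$$

*Step 1: $U$ and $V$ are small.* Lemma 7 gives $\|U\|_2\lesssim\sqrt m$. From the table,
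$$dV=-(N+N')V\,dt+dM_V=-2mV\,dt-(X+X')V\,dt+dM_V,$$
where $M_V$ is a martingale with $d\langle M_V\rangle\le(N+N')^2dt$. Since $|V|\le N$, Lemma 7 gives $\|(X+X')V\|_2\lesssim m^{3/2}$. The integrating factor $m^{-2}$ yields
$$\|V(t)\|_2\lesssim m(t)^2\Big[\int_0^tm^{-1/2}\,ds+\Big(\int_0^tm^{-2}\,ds\Big)^{1/2}\Big]\lesssim\sqrt{m(t)} .$$
The counts $A$ and $B$ equal $m-D+\frac12(X+X'\pm V)$, so
$$\|A-(m-D)\|_2+\|B-(m-D)\|_2\lesssim\sqrt m. \tag{15}$$

*Step 2: an equation for $D$.* The four non-negative numbers $N-A$, $N-B$, $N'-A$, $N'-B$ are $D\pm U/2\pm V/2$. Hence $|U|+|V|\le2D$, and the last rate in the table equals $2D^2+(U^2-V^2)/2$.

The process $D$ starts at $0$. It rises by $\frac12$ in the second transition, falls by $\frac12$ in the last, and is unchanged in the others. Its drift is therefore
$$(1-\theta)AB-D^2-\tfrac14(U^2-V^2).$$

Let $J$ be the total number of upward jumps of $D$. The corresponding compensator is at most $2\varepsilon\int_0^\infty N^2\,dt$, and this integral is a sum of $n$ independent $\mathrm{Exp}(1)$ variables. So
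$$\mathbb EJ\le2\varepsilon n,\qquad \|J\|_2\lesssim\varepsilon n+\sqrt{\varepsilon n}.$$
We have $0\le D\le J/2$, and $D$ makes at most $2J$ jumps. By Doob's inequality, the maximal absolute value of its martingale part has $L^2$ norm $\lesssim\sqrt{\varepsilon n}$.

By (15), (4) and $|1-\theta-\varepsilon|\le\varepsilon/m$,
$$\mathbb E|(1-\theta)AB-\varepsilon(m-D)^2|\lesssim\varepsilon m^{3/2}.$$
Also $|U^2-V^2|\le2D(|U|+|V|)$, so $\mathbb E|U^2-V^2|\lesssim(\varepsilon n+\sqrt{\varepsilon n})\sqrt m$. Using $\int_0^tm^{3/2}\le2\sqrt n$ and $\int_0^t\sqrt m\le2\sqrt t$, we obtain
$$D(t)=\int_0^t\big(\varepsilon(m-D)^2-D^2\big)ds+\mathcal E(t),\qquad \mathbb E\sup_{s\le t}|\mathcal E(s)|\lesssim\sqrt{\varepsilon n}+\varepsilon n\sqrt t. \tag{16}$$

*Step 3: comparison with the deterministic solution.* Differentiation shows that $y=m(1-q)$ solves (16) with $\mathcal E=0$. The difference $z=D-y$ satisfies
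$$z(t)=\mathcal E(t)-\int_0^t\chi z\,ds,\qquad \chi=2\varepsilon m+(1-\varepsilon)(D+y)\ge0 .$$
Solving this linear equation gives
$$z(t)=\mathcal E(t)-\int_0^t\chi(s)e^{-\int_s^t\chi}\,\mathcal E(s)\,ds,$$
so $|z(t)|\le2\sup_{s\le t}|\mathcal E(s)|$. We have $\varepsilon n\le(1+\varepsilon nt)m(t)$ and $t\le1/m(t)$. Therefore (15) and (16) give
$$\mathbb E\Big|\frac{A(t)}{m(t)}-q(t)\Big|\lesssim(1+\varepsilon nt)\,m(t)^{-1/2}. \tag{17}$$

*Step 4: large $\varepsilon nt$.* Let $u=m(t)^{1/4}$. If $\varepsilon nt\le u$, then (17) proves the claim. Otherwise put $t_0=u/(\varepsilon n)<t$. At all times $|A/N-A/m|\le|X|/m$. Using this, Lemma 7, (14), and (17) at $t_0$,
$$\mathbb E\frac{A(t)}{m(t)}\lesssim\mathbb E\frac{A(t_0)}{m(t_0)}+m(t)^{-1/2}\lesssim\frac1{1+u}+(1+u)\,m(t)^{-1/2}\lesssim m(t)^{-1/4}.$$
Since $q(t)\le1/u$ as well, the claim follows. The statement for $B$ follows by symmetry. ∎

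### 6.2 Proof of Theorem 4(a)

Both $A/m$ and $B/m$ are at most $1+|X|/m$. Truncating each at $1$ therefore changes their product by at most $2|X|/m+X^2/m^2$. Proposition 10, Lemma 7 and $|\theta-(1-\varepsilon)|\le1/m$ then give
$$\mathbb E\big|\theta AB/m^2-(1-\varepsilon)q^2\big|\lesssim m^{-1/4}\qquad\text{on }[0,1].$$

Since $h\le a$ and $\sigma_n\to\infty$, we have $\nu_n(\delta,1]\le a^2/(\delta\sigma_n^2)\to0$ for each $\delta>0$. Hence
$$\int m^{-1/4}\,d\nu_n=\int(s+1/n)^{1/4}\,\nu_n(ds)\to0 .$$
Together with (4), this shows that
$$\frac1{\sigma_n^2}\int_0^1h^2N^2\,ds-1\to0,\qquad \frac1{\sigma_n^2}\int_0^1h^2\theta AB\,ds-r_n(\varepsilon)\to0 \tag{18}$$
in $L^1$, uniformly in $\varepsilon$.

The two integrals are the predictable variation of $\int h\,dM$ and its predictable covariation with $\int h\,dM'$, at time $1$. Both martingales have jumps at most $a$. The martingale central limit theorem, applied to their linear combinations, gives the Gaussian limit of $(Z,Z')/\sigma_n$.

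By Lemmas 6 and 8, $C_n-b_n+Z$ is tight, and the same holds for the second run. This proves the joint limit. The uniform statement on correlations follows from (8) by taking expectations in (18). ∎

### 6.3 Proof of Theorem 4(b)

**Independence when $n\varepsilon_n\to\infty$.** Let $t_n=(n\varepsilon_n)^{-1/2}$. Then $q(t_n)\to0$ and $m(t_n)\to\infty$. Proposition 10 and Lemma 7 give $\mathbb E[A(t_n)/N(t_n)]\to0$.

Fix $\eta\in(0,1)$. By (14), $\mathbb E[A(\eta)/N(\eta)]\to0$. Since $N(\eta)$ is tight and $A(\eta)$ is an integer, $\mathbb P(A(\eta)=0)\to1$. On this event the two runs have disjoint sets of remaining edges. They therefore continue independently given $\mathcal F_\eta$.

Now fix $\delta\in(0,1)$, take $\eta<\delta/2$, and put $S_n=\int_{(\delta,\infty)}N\,d\mu$. Given $N(\eta)=k$, this variable has the law of
$$S(\eta,k)=\sum_{r\le k}\big(g(\eta+T_r^k)-g(\delta)\big)_+ .$$
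Only the finitely many $r$ with $T_r^\infty>\delta/2$ can contribute, and $g$ is almost surely continuous at each $T_r^\infty$. So, almost surely,
$$S(\eta,k)\to S_\infty:=\sum_r\big(g(T_r^\infty)-g(\delta)\big)_+\qquad\text{as }(\eta,k)\to(0,\infty).$$
For bounded continuous $f_1,f_2$, let $\phi_i(\eta,k)=\mathbb Ef_i(S(\eta,k))$. Conditional independence gives, as $n\to\infty$,
$$\mathbb E[f_1(S_n)f_2(S_n')]=\mathbb E\big[\phi_1(\eta,N(\eta))\,\phi_2(\eta,N'(\eta))\big]+o(1).$$
For each $k$, $\lim_n\mathbb P(N(\eta)<k)=\mathbb P(T_k^\infty\le\eta)$, which tends to $0$ with $\eta$. Letting $n\to\infty$ and then $\eta\downarrow0$, the left side above converges to $\mathbb Ef_1(S_\infty)\,\mathbb Ef_2(S_\infty)$.

Thus $(\xi_{n,\delta},\xi'_{n,\delta})$ converges in law to two independent copies of $\xi_\delta$. By (10) we may let $\delta\downarrow0$, which proves asymptotic independence.

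**The converse.** Condition on the original clocks, and number the matching edges so that edge $i$ has clock $T_i$. The original matching remains stable, with the same cost, if both of the following hold:

* No matching edge is resampled.
* For all $i\ne j$, the edge joining the left end of edge $i$ to the right end of edge $j$ is either not resampled or receives a clock exceeding $T_i\wedge T_j$.

We have $1-\varepsilon+\varepsilon e^{-x}\ge e^{-\varepsilon x}$ by convexity. Also $\sum_{i,j}T_i\wedge T_j=\int_0^\infty N^2\,dt$ has mean $n$. By Jensen's inequality,
$$\mathbb P(C_n=C_n^\varepsilon)\ge(1-\varepsilon)^n\,\mathbb E\exp\Big(-\varepsilon\sum_{i,j}T_i\wedge T_j\Big)\ge(1-\varepsilon)^ne^{-\varepsilon n}.$$
If $n\varepsilon_n$ is bounded along a subsequence, every joint limit along that subsequence gives positive mass to the diagonal. A product of atomless laws does not. This proves the converse. The same bound shows that $\mathbb P(C_n=C_n^{\varepsilon_n})\to1$ when $n\varepsilon_n\to0$.

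Finally, if $\mathbb E\omega^2<\infty$, the $L^2$ convergence in Section 4 makes $(C_n-b_n)^2$ uniformly integrable. As $\operatorname{Var}\xi>0$, both claims on correlations follow. ∎

### 6.4 Proof of Corollary 5

By Theorem 4(a), it suffices to find the limit of $r_n$.

**(a)** By (11), (12) and dominated convergence,
$$r_n(\varepsilon)\to\rho_d(\varepsilon):=\frac{1-\varepsilon}{\gamma(d)}\int_0^\infty\frac{w(u)}{(1+\varepsilon u)^2}\,du. \tag{19}$$
We have $w(u)\asymp(1+u)^{2/d-2}$, with constants depending on $d$. Hence, as $\varepsilon\downarrow0$,
$$1-\rho_d(\varepsilon)\asymp\varepsilon+\int_0^\infty\min(1,\varepsilon u)(1+u)^{2/d-2}\,du\asymp\varepsilon^{1-2/d}.$$

**(b)** Here $s^2H(s)^2\sim1/(9cs)$ and $\sigma_n^2\sim(\log n)/(9c)$. By (13), $\nu_n[n^{-x},1]\to x$ for $0<x<1$. So under $\nu_n$, the exponent $v=\log(ns)/\log n$ converges in law to the uniform distribution on $[0,1]$.

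The integrand in $r_n(\varepsilon_n)$ equals $(1-\varepsilon_n)(1+n^{v-\beta+o(1)})^{-2}$. For each $\eta>0$, it tends uniformly to $0$ on $\{v\ge\beta+\eta\}$. If $\beta>0$, it tends uniformly to $1$ on $\{v\le\beta-\eta\}$. Hence $r_n(\varepsilon_n)\to\min(\beta,1)$. ∎
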